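\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\TT{\mathbb T}\def\pa{\partial}\def\eps{\varepsilon}\def\vp{\varphi}
\def\cR{\mathcal R}\def\cJ{\mathcal J}\def\cT{\mathcal T}\def\cB{\mathcal B}\def\cI{\mathcal I}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\begin{document}
\title{Nonlinear instability without growing modes:\\ non-monotone steady states of the HMF model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that monotonicity in the energy is necessary for the nonlinear stability of magnetized steady states of the Hamiltonian Mean Field (HMF) model, provided the support lies below $0.9$ times the separatrix energy and the static criterion is not critical. No growing mode is needed, and the result applies to spectrally stable states. We first construct a formal train of weak pulses, emitted by a small mass, which makes the profile diffuse by a fixed amount. We then glue the pulses together and cancel the remaining error with two fast beams of small energy.
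\end{abstract}

\section{Introduction}

The HMF model describes particles on a circle which attract each other through a cosine potential. It is a standard simplified version of the gravitational Vlasov--Poisson system. The distribution function $f(t,\theta,v)\ge0$ solves
\begin{equation}\label{hmf}
\pa_tf+v\pa_\theta f-\pa_\theta\phi_f\,\pa_vf=0,\qquad
\phi_f(\theta)=-\iint_{\TT\times\RR}\cos(\theta-\theta')f(\theta',v')\,d\theta'dv'.
\end{equation}
We consider steady states
\begin{equation}\label{steady}
f_0=F(e_0),\qquad e_0=\frac{v^2}2-m_0\cos\theta,\qquad m_0=\iint f_0\cos\theta\,d\theta dv>0 .
\end{equation}
Writing $\av{\cdot}$ for the time average along the orbits of $e_0$, we set
\[
\kappa_0=-\iint F'(e_0)\big(\cos\theta-\av{\cos\theta}\big)^2d\theta dv,\qquad \|f\|_X=\iint(1+v^2)|f|\,d\theta dv .
\]

Ogawa \cite{Og} derived the formal stability criterion $\kappa_0<1$. Lemou, Luz and M\'ehats proved in \cite{LLM1} that if $F'<0$ wherever $F>0$ and $\kappa_0<1$, then data close to $f_0$ in $X$ stay close in $L^1$ to the translates of $f_0$. In \cite{LLM2} they showed that $\kappa_0>1$ produces a growing mode and nonlinear instability, using the methods of \cite{Lin,Gr}; see also \cite{GS,HN}. Linear damping near magnetized states is proved in \cite{FHR}, and nonlinear damping for long finite times in \cite{FRS}. The linear theory of monotone states, and of small states of any shape, is given in \cite{BGHP}.

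These works leave open whether monotonicity is needed. A non-monotone state carries perturbations of negative energy but may have no growing mode. Physicists have long expected such states to be nonlinearly unstable \cite{MP}. To our knowledge, all previous instability results for \eqref{hmf} start from a growing mode. Our main result does not. Let $P(e)$ be the period of the orbit $e_0=e\in(-m_0,m_0)$.

\begin{theorem}[Nonlinear instability]\label{main}
Let $f_0$ be a steady state \eqref{steady}, where $F\ge0$ is $\mathcal C^1$ and vanishes on $[e_*,\infty)$ for some $e_*<m_0$. Assume that $\kappa_0\neq1$ and that there is $e_1\in(-m_0,e_*)$ with
\begin{equation}\label{hyp}
F'(e_1)>0,\qquad P(e_*)<2P(e_1).
\end{equation}
Then there is $\delta_0>0$ with the following property. For every $\delta>0$ there are a smooth nonnegative solution $f$ of \eqref{hmf}, even and compactly supported in $(\theta,v)$, and a time $t_\delta>0$ such that
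\[
\|f(0)-f_0\|_X\le\delta,\qquad \inf_{\theta_0}\|f(t_\delta)-f_0(\cdot+\theta_0,\cdot)\|_{L^1}\ge\delta_0 .
\]
\end{theorem}

We have $P(e)=4K/\sqrt{m_0}$, where $K\ge\pi/2$ is the complete elliptic integral with squared modulus $(1+e/m_0)/2$. Since $K<\pi$ for $e\le0.9\,m_0$, the period condition is automatic when $e_*\le0.9\,m_0$. Combining Theorem \ref{main} with \cite[Theorem 1.2 and Remark 1.3]{LLM2} and \cite{LLM1}, we obtain a classification.

\begin{corollary}[Stability criterion]
Let $F$ be smooth, positive exactly on $(-\infty,e_*)$, with $|F'|\le C(e_*-e)^{-C}F$ near $e_*$. Assume $e_*\le0.9\,m_0$ and $\kappa_0\ne1$. If $f_0$ is orbitally stable in the above sense, then $F$ is nonincreasing on $[-m_0,\infty)$ and $\kappa_0<1$. Conversely, if $F'<0$ on $[-m_0,e_*)$ and $\kappa_0<1$, then $f_0$ is orbitally stable.
\end{corollary}

\begin{remark}
Theorem \ref{main} applies to states with no growing mode (Lemma \ref{app}). The perturbations are small in $X$, the norm of the stability theorem of \cite{LLM1}, but we have no uniform bound on them in $L^\infty$. We do not treat $\kappa_0=1$, supports which reach the separatrix, or profiles which increase only where the period condition fails.
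\end{remark}

The mechanism is the following. A small mass placed near the separatrix, which we call the catalyst, emits weak pulses. Each pulse takes energy from a layer where $F'>0$ and gives it to a layer where $F'<0$. The catalyst gains nothing on balance, so it can be used again. After many pulses, the profile has undergone a fixed amount of quasilinear diffusion \cite{DP}. The difficulty is to realize this by an exact solution, in spite of the echoes \cite{MV} between the pulses. We borrow high order approximate solutions from \cite{Gr}, standard pairs from Dolgopyat (see \cite{DL}, and \cite{BDZ} for the closely related standard map), and classical averaging from \cite{AKN}.

Section \ref{s2} constructs the pulses, Section \ref{s3} glues them, and Section \ref{s4} proves Theorem \ref{main}.

\section{A formal train of pulses}\label{s2}

All densities are even functions of $z=(\theta,v)$, and we put $M_f=\int f\cos\theta\,dz$. An even function solves \eqref{hmf} if and only if it is transported by the flow of $H_A=v^2/2-A(t)\cos\theta$ with $A=M_f$.

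\subsection{A single pulse}

For a constant $A=m>0$, we use action-angle variables $(\vp,I)$ on the trapped region modulo $z\mapsto-z$. Thus $\vp\in\TT$ is twice the usual angle, $I$ is half the usual action, and $\int u\,dz=4\pi\int\av u\,dI$, where $\av\cdot$ is the mean in $\vp$. The frequency $\Omega(I;m)=4\pi/P$ takes its values in $(0,2\sqrt m\,]$ and satisfies $\Omega'=\pa_I\Omega<0$. Moreover
\[
\cos\theta=\sum_{n\in\mathbb Z}c_n(I;m)e^{in\vp},\qquad c_n=c_{-n}\neq0\quad(n\ne0,\ I>0).
\]
The $c_n$ are real, decay exponentially in $n$, are smooth up to $I=0$, and are $O(I^{|n|})$ there; see \cite{FHR} or \cite[Section 2]{FRS}.

Let $\cB$ be the space of real functions whose derivative is a Schwartz function. We write $\hat a(\omega)=\int ae^{i\omega t}dt$, and call $a$ band-limited if $\hat a$ has compact support. Let $A\in\cB$ be close to a constant, with limits $m$ at $-\infty$ and $m'$ at $+\infty$. Write $A=\mu+b$, where $\mu=m+(m'-m)\Upsilon$ for a fixed step function $\Upsilon\in\cB$, and $b$ is Schwartz. In the variables of the pendulum $\mu(t)$, the Hamiltonian is a function of $(t,I)$ plus a small term which is Schwartz in $t$.

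It follows that each trajectory in a fixed compact annulus is asymptotic to $(\vp+t\Omega(I;m),I)$ at $-\infty$ and to $(\vp^++t\Omega(I^+;m'),I^+)$ at $+\infty$. The errors are $O(|t|^{-\infty})$, with all derivatives. The scattering map $\Psi:(\vp,I)\mapsto(\vp^+,I^+)$ is exact symplectic. It depends smoothly on $A$, and is the identity for constant $A$.

Let $C(t,\vp,I)$ be the value of $\cos\theta$ along this trajectory. Its derivatives of order $r$ in $(\vp,I)$ are $O((1+|t|)^r)$. For a smooth incoming density $h$ supported in the annulus, define the signal
\[
M[h,A](t)=\int h\,C(t,\cdot)\,dz .
\]
Since $\Omega'\ne0$, integration by parts in $I$ shows that $M$ is a smooth map with values in $\cB$. Its limits are $\int hc_0(\cdot;m)dz$ and $\int(h\circ\Psi^{-1})c_0(\cdot;m')dz$.

At $h=G(I)$, $A=m$, the derivative of $M$ in a direction $(q,a)$, with $\av q=0$ and $a(-\infty)=0$, is $\mathcal Eq+\chi a$. Here $\chi$ is a Fourier multiplier and $q=\sum q_ne^{in\vp}$:
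\begin{equation}\label{lin}
\widehat{\mathcal Eq}(\omega)=8\pi^2\sum_n\int q_nc_n\,\delta(\omega-n\Omega)\,dI,\qquad
\chi(\omega)=4\pi\sum_{n\neq0}\int\frac{nc_n^2\,\pa_IG}{\omega-n\Omega+i0}\,dI .
\end{equation}
To first order, the action jumps by
\begin{equation}\label{kick}
\Delta[a]=\sum_n in\,c_n\,\hat a(n\Omega)e^{in\vp}.
\end{equation}
Computing in two ways the response to a small step gives $\pa_mc_0=\pa_I(\sum_{n\ne0}c_n^2/\Omega)$. Hence
\[
\kappa(G,m):=4\pi\int G\,\pa_mc_0\,dI=\chi(0),
\]
and this number equals $\kappa_0$ for the state $f_0$.

\subsection{The train}

We allow an extra term $\cR[A]$ in the field; it will be the response of the beams of Section \ref{s4}. It is a finite sum of monomials in $A,A',A'',\dots$, whose coefficients are $O(\alpha^5)$ and have asymptotic expansions in powers of a small parameter $\alpha$. Below, constants may depend on $\delta$ and on the number of derivatives, but not on $\alpha$ or $j$.

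\begin{proposition}\label{formal}
Under the assumptions of Theorem \ref{main}, there are $\tau_0>0$ and a steady state $f_*$, not a translate of $f_0$, such that the following holds. For each $\delta>0$ there are an integer $d_0$ and compact sets of trapped positive actions $\Sigma_b,\Sigma_c$, with $\max\Sigma_b<\min\Sigma_c$. For every $\cR$, every $L$ and small $\alpha$, put $N=\lfloor\tau_0\alpha^{-4}\rfloor$. Then there are numbers $m_j$ and smooth functions $G_j(I)$, $q_j(\vp,I)$, $A_j(t)$ such that, for $1\le j\le N$:
\begin{enumerate}
\item[(i)] $A_j$ has limits $m_j,m_{j+1}$, and $A_j-m_j=O(\alpha^2)$ in $\cB$. In $\mathcal C^\infty$, $G_j=O(1)$ and $q_j=O(\alpha^2)$, and $\av{q_j}=0$. The $G_j$ are supported in $\Sigma_b\cup\Sigma_c$. The $q_j$ are supported in a subset of $\Sigma_c$ near which $G_j\ge c>0$.
\item[(ii)] If $\Psi_j$ is the scattering map of $A_j$ and $h_j=(G_j+q_j)\circ\Psi_j^{-1}$, then
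\[
M[G_j+q_j,A_j]+\cR[A_j]-A_j=O(\alpha^L)\ \text{ on }\RR,\qquad \av{h_j}=G_{j+1}+O(\alpha^L).
\]
\item[(iii)] On a fixed annulus $Z$ around $\Sigma_b\cup\Sigma_c$, the jump $I^+-I$ of $\Psi_j$ equals $Q_j+O(\alpha^4)$ in $\mathcal C^\infty$. Here $Q_j$ is a trigonometric polynomial in $\vp$ of degree at most $d_0$ and mean zero, and $\av{Q_j^2}^{1/2}\ge c\alpha^3$ for each $I$.
\item[(iv)] $G_1\ge0$ has mass at most $\delta$ on $\Sigma_c$. As $\alpha\to0$, the functions $G_1(I(\cdot;m_1))$ and $G_{N+1}(I(\cdot;m_{N+1}))$ converge to limits within $\delta$ of $f_0$ and $f_*$ in $L^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1. Choice of the frequencies.}
Write $f_0=G^0(I(\cdot;m_0))$. By \eqref{hyp}, there are an action $I_*$ beyond the support of $G^0$ and two intervals $U_1,U_2$ such that, on their closures, $G^0>0$ and $\Omega<2\Omega(I_*)$, with $\pa_IG^0>0$ on $\overline U_1$ and $\pa_IG^0<0$ on $\overline U_2$.

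Let $G$ be supported below $I_*$ and $|\omega|<\Omega(I_*)$. An integration by parts in \eqref{lin} shows that $\chi(\omega)$ is continuous in $(\omega,m,G)$, for the $L^1$ topology on $G$. Since $\kappa_0\ne1$, there is a small $\omega_0>0$ such that
\begin{equation}\label{low}
|1-\chi(\omega)|\ge c>0\qquad\text{for }|\omega|\le2\omega_0
\end{equation}
when $(G,m)$ is near $(G^0,m_0)$. We also take $\omega_0$ so small that $3\omega_0<\Omega(I_*)$ and that $\nu=3\omega_0/2$ has multiples $n_i\nu\in\Omega(U_i)$, $i=1,2$.

Put $J_0=(0.9\,\omega_0,2.1\,\omega_0)$. Choose a smooth $G^c(I)\ge0$ supported in $\{\omega_0/2<\Omega<3\omega_0\}$ and equal to $1$ near $\{\Omega\in\overline J_0\}$. We require it to be constant near each of the finitely many layers $\Omega=n_i\nu/n$ in this range. Then choose a short interval $J\ni\nu$ such that:
\begin{itemize}
\item the bands $B_i=n_iJ$ lie compactly in $\Omega(U_i)$;
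\item $nJ$ is at positive distance from $B_i$ for $n\ne n_i$;
\item $G^c$ is locally constant near $\{n\Omega\in \overline B_i\}$ for all $n$ and $i$.
\end{itemize}
These properties persist for $m$ near $m_0$. Below $I_*$, the bands $B_i$ resonate only with $n=1$.

\step{Step 2. The leading order motion.}
Fix a nonzero real $\beta\in\mathcal C_c^\infty(J)$. Let
\begin{equation}\label{flux}
\cJ(I;m)=(-1)^i\,n_i^{-2}\,|\Omega'|\,\beta(\Omega/n_i)^2\quad\text{on }U_i,
\end{equation}
and $\cJ=0$ elsewhere. Consider the system
\begin{equation}\label{lead}
\pa_\tau G=-\pa_I\cJ(I;m),\qquad m=4\pi\int Gc_0(I;m)\,dI .
\end{equation}
The constraint can be replaced by $(1-\kappa(G,m))\,\dot m=4\pi\int\cJ\,\pa_Ic_0\,dI$, so this is an ordinary differential equation in $L^1\times\RR$. Solve it with $G(0)=G^0$ up to a small time $\tau_0$, and let $f_*$ be the steady state obtained at that time.

Since $\cJ$ has one sign on $U_1$, we have $G(\tau_0)\ne G^0$. The states $f_0$ and $f_*$ are both even with positive magnetization. If one were a translate of the other, they would therefore be equal, and would have the same action profile. So $f_*$ is not a translate of $f_0$.

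Now take $G(0)=G^b+\eps G^c$. Here $\eps>0$ is small, and $0\le G^b\in\mathcal C_c^\infty(0,I_*)$ is close to $G^0$ in $L^1$ and in $\mathcal C^1(\overline U_1\cup\overline U_2)$. Let $\Sigma_b,\Sigma_c$ be the supports of $G^b,G^c$, and let $y_0(\tau)=(G(\tau),m(\tau))$ be the solution of \eqref{lead}. If $\tau_0$ is small, independently of $G^b$ and $\eps$, then $y_0$ exists on $[0,\tau_0]$. Moreover \eqref{low} holds along it, and $\pa_IG$ keeps its sign on each $U_i$. Its endpoints approximate $f_0$ and $f_*$ as required in (iv).

Define a real even pulse $a_2(\tau,\cdot)$ as follows. On $B_i$, $\hat a_2$ is $\beta(\omega/n_i)$ times the smooth positive factor for which
\begin{equation}\label{a2}
\cJ=-c_1^2\,\hat a_2(\Omega)^2\,\pa_IG(\tau)\quad\text{on }U_i,
\end{equation}
and $\hat a_2$ vanishes outside $\pm B_1\cup\pm B_2$. Fix also a real even band-limited Schwartz function $a_3$. We take $\hat a_3$ supported at frequencies $|\omega|$ above the $B_i$, and nonzero on a closed interval of length $3\sqrt{m_0}$. This interval contains a multiple of every $\Omega(I)$. Therefore, for any field $m+\alpha^2a_2+\alpha^3a_3+O(\alpha^4)$, property (iii) holds with $Q=\Delta[\alpha^2a_2+\alpha^3a_3]$.

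\step{Step 3. One step, to all orders.}
The intervals $nJ_0$, $n\ge1$, cover $[\omega_0,\infty)$. Take a subordinate partition of unity $\pi_n$ with $\pi_{n_i}=1$ on $B_i$. If $r$ is a band-limited Schwartz function with spectrum in $|\omega|\ge\omega_0$, then $\mathcal Eq=r$ has the solution
\begin{equation}\label{emit}
q_n=\overline{q_{-n}}=\frac{n|\Omega'|}{8\pi^2c_n}\,(\pi_n\hat r)(n\Omega),\qquad n\ge1 .
\end{equation}
It is a trigonometric polynomial, supported in $\{\Omega\in J_0\}$.

Given $(G,m)$ near $y_0(\tau)$, we look for formal series
\[
A=m+\sum_{l\ge2}\alpha^la_l,\qquad q=\sum_{l\ge2}\alpha^lq^{(l)},
\]
with $a_l\in\cB$ band-limited and $a_l(-\infty)=0$, such that $M[G+q,A]+\cR[A]-A$ is constant in time. At order $l$ this reads
\[
\mathcal Eq^{(l)}+(\chi-1)a_l=r_l,
\]
where $r_l\in\cB$ is determined by the lower orders, $r_l(-\infty)=0$, and $r_2=r_3=0$.

The function $r_l$ is band-limited. Indeed, in the variables of the pendulum $m$, each harmonic $u$ of each Taylor coefficient of the density solves $\pa_tu+in\Omega u=S$. By induction, the source $S$ is band-limited, uniformly in $(n,I)$. The spectrum of $u$ lies in that of $S$ together with the point $n\Omega$. For large $|n\Omega|$ this point is absent, since $u\to0$ as $t\to-\infty$.

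For $l=2,3$, the pulses $a_l$ are those of Step 2, and \eqref{emit} gives $q^{(l)}$. For $l\ge4$, split $r_l$ by a fixed smooth frequency cut-off. The part in $|\omega|\le2\omega_0$ determines $a_l$ by \eqref{low}. The part in $|\omega|\ge\omega_0$ determines $q^{(l)}$ by \eqref{emit}.

We obtain a formal map
\[
\mathcal S_\tau(G,m)=\big(\av{(G+q)\circ\Psi^{-1}},\,A(+\infty)\big),
\]
whose coefficients are smooth in $(G,m,\tau)$. The coefficients of the new profile are supported in the union of the supports of $G$ and $q$. Comparing the limits $t\to\pm\infty$ shows that $\mathcal S_\tau$ preserves
\[
\mathcal Q(G,m)=4\pi\int Gc_0(I;m)\,dI+\cR[m]-m .
\]

\step{Step 4. The flux.}
Since $\Psi$ is exact symplectic, $\av{I^+-I}=\frac12\alpha^4\pa_I\av{\Delta[a_2]^2}+O(\alpha^5)$. Testing against a function of $I$, we find $\mathcal S_\tau=\mathrm{Id}+\alpha^4\mathcal X_\tau+O(\alpha^5)$. The $G$-component of $\mathcal X_\tau$ is $-\pa_I\sum_{n\ge1}\cJ_n$, where
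\[
\cJ_n=2nc_n\,\hat a_2(n\Omega)\,\mathrm{Im}\,q^{(2)}_n-n^2c_n^2\,\hat a_2(n\Omega)^2\,\pa_IG .
\]
Its $m$-component is fixed by the conservation of $\mathcal Q$. Multiply $\widehat{\mathcal Eq^{(2)}}+(\chi-1)\hat a_2=0$ by $\hat a_2$ and take the imaginary part. By \eqref{lin}, this gives the energy balance
\begin{equation}\label{bal}
\sum_{(n,I):\ n\Omega(I)=\omega}\frac{\cJ_n(I)}{n^2|\Omega'(I)|}=0\qquad(\omega>0).
\end{equation}
The function $q^{(2)}$ has only the harmonics $\pm n_1,\pm n_2$, and is supported in the layer $\Lambda=\{\Omega\in J\}$. No other harmonic resonates on $\Lambda$. Hence:
\begin{itemize}
\item outside $\Lambda$, the flux is $-D\,\pa_IG$, with $D=\sum_{n\ge1}n^2c_n^2\hat a_2(n\Omega)^2\ge0$;
\item on $\Lambda$, it is given through \eqref{bal} by the values of $\pa_IG$ on resonant layers which stay away from $\Lambda$.
\end{itemize}
At $y_0(\tau)$, the only resonant layers on which $\pa_IG\ne0$ lie in $U_1\cup U_2$. There the flux is $\cJ$, by \eqref{a2}. By \eqref{flux} and \eqref{bal}, on $\Lambda$ we have
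\[
\cJ_{n_1}=|\Omega'|\beta(\Omega)^2=-\cJ_{n_2}.
\]
So the flux of the catalyst vanishes, and $\dot y_0=\mathcal X_\tau(y_0)$.

\step{Step 5. Higher orders.}
We solve $y(\tau+\alpha^4)=\mathcal S_\tau(y(\tau))$ by a formal series $y=\sum\alpha^ly_l$. We keep the initial profile $G^b+\eps G^c$ uncorrected, and correct $m(0)$ so that $\mathcal Q(y(0))=0$. This is possible because $\kappa\ne1$. Then $\mathcal Q(y(\tau))=0$ for all $\tau$.

At order $l$ we have to solve $\dot y_l=D\mathcal X_\tau(y_0)y_l+{}$known terms. Suppose first that the $m$-component of $y_l$ is given. Outside a neighborhood of $\Lambda$, the $G$-component solves $\pa_\tau G=\pa_I(D\pa_IG)+{}$source, which is well posed in $\mathcal C^\infty$ for smooth $D\ge0$ \cite{OR}. Near $\Lambda$, it is then obtained by integration in $\tau$. The constraint $\mathcal Q=0$ becomes a linear Volterra equation of the second kind, with smooth kernel, for the $m$-component. So $y_l$ exists and is smooth on $[0,\tau_0]$. By Step 1, $D$ vanishes near the boundary of $\Sigma_b\cup\Sigma_c$, so all supports remain in this set.

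Finally, we truncate the series at high order and evaluate them at $\tau=(j-1)\alpha^4$. We add to $A_j$ a multiple of $\Upsilon$ of size $O(\alpha^L)$, so that its limit is exactly $m_{j+1}$. Taylor's formula gives (i) and (ii).
\end{proof}

\section{Gluing the pulses}\label{s3}

Given an integer $k$, set
\begin{equation}\label{par}
d=2d_0,\qquad \ell=\alpha^{5d+3},\qquad s=\ell^{d+1},\qquad T=s^{-100k},\qquad \eta=T^{-k}.
\end{equation}
We place the pulses at the times $jT$:
\[
\bar A(t)=m_1+\sum_{j=1}^N\big(A_j(t-jT)-m_j\big),\qquad t\in\cI=\big[T-T^{1/2},\,(N+\tfrac12)T\big].
\]
Let $H_1(t,z)$ be even in $z$ and continuous in $t$, with $|\pa_z^rH_1|\le C_r\eta$ for all $r$.

\begin{proposition}\label{glue}
There is an absolute constant $C_*$ such that the following holds for $k\ge2C_*$, $L$ large and $\alpha$ small. The flow of $H_{\bar A}+H_1$ transports an even density $\tilde f\ge0$, smooth in $z$, supported in the trapped region and depending continuously on $H_1$, such that
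\begin{equation}\label{res}
|M_{\tilde f}+\cR[\bar A]-\bar A|\le T^{C_*}\eta\quad\text{on }\cI .
\end{equation}
At the beginning of $\cI$, $\|\tilde f-f_0\|_{L^1}\le4\delta$. At times within $10$ of the end of $\cI$, $\tilde f-G_{N+1}(I(\cdot;m_{N+1}))$ tends to $0$ in distributions as $\alpha\to0$, uniformly in $H_1$.
\end{proposition}

We call a quantity \emph{negligible} if it is $O(T^C\eta)$ for an absolute constant $C$. Since $N\le T$, a sum of $N$ negligible terms is negligible. Let $\cT$ be the class of test functions on $Z$ with
\[
|\pa_\vp^i\pa_I^l\psi|\lesssim T^{l/2}\qquad\text{for all }i,l .
\]
The proof rests on three lemmas. The first removes the angles at which a pulse creates echoes, without changing its signal.

\subsection{Cut-offs}

Fix a pulse, drop the index $j$, and put $\gamma=\pa_\vp I^+$. A nonzero trigonometric polynomial of degree $d_0$ has zeros of order at most $d$. So Proposition \ref{formal}(iii) gives $\max_{r\le d}|\pa_\vp^r\gamma|\gtrsim\alpha^3$. By the usual sublevel set estimate, for each $I$,
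\begin{equation}\label{sub}
|\{\vp:|\gamma|\le C\ell\}|\lesssim(\ell/\alpha^3)^{1/d}=\alpha^5 .
\end{equation}

\begin{lemma}\label{cut}
There is $w^\circ:Z\to[0,2]$ with $|\pa^rw^\circ|\lesssim s^{-r}$, equal to $0$ where $|\gamma|\le s$ and to $1$ where $|\gamma|\ge C\ell$, such that:
\begin{enumerate}
\item[(a)] $\av{(w^\circ-1)u}$ is negligible if $|\pa_\vp^ru|\lesssim\alpha^{-r}$ for all $r$;
\item[(b)] $\int(w^\circ-1)\,u\,\psi\circ\Psi\,dz$ is negligible if $\psi\in\cT$ and $u$ is bounded in $\mathcal C_c^\infty(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition of unity $\beta_i(\vp)$ made of translates of a bump of width comparable to $\ell$. Let $S_i(I)$ be the root mean square of $\gamma$ on the support of $\beta_i$. On this support, $\gamma$ differs by $O(\ell^{d+1})$ from a polynomial of degree $d$ and size $\gtrsim\alpha^3\ell^d$. Therefore
\[
S_i\gtrsim\alpha^3\ell^d\gg s,\qquad |\pa_\vp^r\gamma|\lesssim S_i\ell^{-r},\qquad |\pa_I^rS_i|\lesssim S_i^{1-r},
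\]
and the relative measure of $\{|\gamma|\le2\lambda S_i\}$ is small when the constant $\lambda$ is small.

Let $0\le\zeta_0\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Fix a large integer $n_0$ and set
\[
w^\circ=1+\sum_iv_i,\qquad v_i=\beta_i\Big[\big(1-\zeta_0(\gamma/\lambda S_i)\big)(1+p_i)-1\Big].
\]
For each $I$, $p_i$ is the polynomial in $\vp$ of degree less than $n_0$ for which $v_i$ is orthogonal to all such polynomials. If $\lambda=\lambda(n_0)$ is small, the rescaled Gram matrix of this problem is close to that of $\beta_i$. So $p_i$ exists, $|p_i|\le1/2$, and $|\pa_I^rv_i|\lesssim S_i^{-r}$. If $v_i(\cdot,I)\not\equiv0$, then $S_i\le2\lambda S_i+C\ell$, so $|\gamma|\lesssim\ell$ on the support of $\beta_i$. This gives the pointwise properties. Taylor's formula gives (a), with the bound $(\ell/\alpha)^{n_0}$.

For (b), expand $\psi$ in modes $e^{in\vp+i\xi I}$. The total weight of the modes is $O(T)$, and those with $|n|>1/\alpha$ are negligible. For each of the others, and each $i$, split the integral with the cut-off $\zeta_0(|\xi|S_i\ell/\alpha)$.

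Where $|\xi|S_i\ell\le2\alpha$, we have $|\xi|\lesssim\ell^{-d-2}$. Hence, for $r\ge1$,
\[
\ell^r|\xi\,\pa_\vp^rI^+|\lesssim\min(\alpha,|\xi|\ell^r)\lesssim\alpha^{r/(2d+4)} .
\]
The vanishing moments of $v_i$ then give the bound $\alpha^{n_0/(2d+4)}$. Where $|\xi|S_i\ell\ge\alpha$, we integrate by parts in $I$, using $\pa_II^+=1+O(\alpha^2)$. Each integration gains $(|\xi|S_i)^{-1}\le\ell/\alpha$. It remains to take $n_0$ large.
\end{proof}

\subsection{The weighted density}

Consider a trajectory of $H_{\bar A}+H_1$. Move its position at time $(j-\frac12)T$ to time $jT$ by the pendulum flow $m_j$, and call the result $z_j=(\vp_j,I_j)$. For $j=1$, start instead from the beginning of $\cI$. Similarly, move its position at time $(j+\frac12)T$ back to time $jT$ by the pendulum flow $m_{j+1}$, and call the result $z_j^+$. Then, exactly,
\begin{equation}\label{shear}
z_{j+1}=\big(\vp_j^++T\Omega(I_j^+;m_{j+1}),\ I_j^+\big).
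\end{equation}

Between the neighboring pulses, and at distance at least $T^{1/2}$ from them, $\bar A$ is $A_j(\cdot-jT)+O(T^{-\infty})$. The flow of $A_j$ has derivatives $O(T^r)$ of order $r$. Conjugating by this flow, we get
\begin{equation}\label{pert}
|\pa^r_{z_j}(z_j^+-\Psi_j(z_j))|\lesssim\eta T^{2+r},\qquad \cos\theta(jT+t)=C_j(t,z_j)+O(\eta T^3)
\end{equation}
for $-T^{1/2}\le t\le T-T^{1/2}$. Here $C_j$ is the function $C$ of the pulse $A_j$.

Let $0\le\sigma(I)\le1$ be supported inside $Z$ and equal to $1$ near the convex hull of $\Sigma_b\cup\Sigma_c$. Put $h_0=G_1$ and
\begin{equation}\label{weights}
w_j=\sigma(I_j)\,w_j^\circ(z_j)\Big(1+\frac{q_j(z_j)}{h_{j-1}(z_{j-1}^+)}\Big),\qquad \Pi_j=G_1(I_1)\,w_1\cdots w_j .
\end{equation}
For $j=1$ the denominator is $G_1(I_1)$. The denominators are bounded below on the support of $q_j$, so $0\le w_j\le3$. Dividing by $h_{j-1}$ will suppress the echo between two consecutive pulses.

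We regard $\Pi_j$ as a function of the initial point, extended by $0$ once a weight vanishes. The density $\tilde f$ is the one with initial value $\Pi_N$. It is smooth, nonnegative, and continuous in $H_1$. By \eqref{shear}, $w_{j+1}$ is a function of $(z_j^+,\vp_{j+1})$. By Lemma \ref{cut}(a), its mean in $\vp_{j+1}$ is $\sigma(I_j^+)$, up to a negligible term.

\begin{lemma}\label{osc}
The masses $\int\Pi_j$ are bounded. Let $Y=1$, or $Y=C_i(t,z_i)$ with $i<j$ and $|t|\le T$.
\begin{enumerate}
\item[(a)] If $T^{1/2}\le|\xi|\le T^2$ and $|\pa^ru|\lesssim|\xi|^{r/2}$, then $\int\Pi_jY\,u(z_j^+)\,e^{i\xi\Omega(I_j^+;m_{j+1})}$ is negligible.
\item[(b)] If $|\pa^rU|\lesssim T^{r/2}$, then $\int\Pi_jY\,\big[U(z_j^+,\vp_{j+1})-\av{U(z_j^+,\cdot)}\big]$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Foliate the initial points by the circles $I_1=\text{const}$. Put $\varrho=T^{-1/2}\ll s$, and consider derivatives of order at most $5k+2$. Take a component of the part of a circle on which $z_i\in Z$ and $|\gamma_i(z_i)|>s/2$ for all $i<j$. We claim that its image under $z_j$ is a graph $I_j=\Gamma(\vp_j)$, with $\vp_j$ lifted to $\RR$. We also claim that the derivatives in $\vp_j$ of
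\[
\Gamma,\qquad \vp_{j-1},\qquad z_{j-1}^+,\qquad \log|d\vp_{j-1}/d\vp_j|
\]
are at most $\varrho$; for the last function, we use one derivative less.

For $j=1$, $\Gamma$ is constant. Assume the claim at step $j$, and use the parameter $x=T\vp_j$. By \eqref{pert}, the derivatives of $z_j^+$ in $x$ are $O(1/T)$. By \eqref{shear},
\[
\frac{d\vp_{j+1}}{dx}=\Omega'\gamma_j+O(\varrho),\qquad \frac{d^r\vp_{j+1}}{dx^r}=O(1/T)\quad(r\ge2).
\]
So $x$ is a function of $\vp_{j+1}$. Its first derivative is $O(1/s)$, and its derivative of order $r\ge2$ is $O(s^{-2r}/T)$. The claim at step $j+1$ follows from \eqref{par}. By the chain rule, the derivatives of $z_i$ and $z_{i-1}^+$ in $\vp_j$ are at most $(C\varrho)^{j-i}$. Similarly, the derivatives of $Y$ of order $r$ are $O(s^{-2r})$, since $Y$ has bounded derivatives in $T\vp_i$.

On each arc, write the integral in (a) in the variable $\vp_j$. The amplitude has compact support in the arc. Differentiate it by Leibniz's rule, and sort the terms by the oldest weight $w_i$ that is differentiated. This gives
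\[
\Big|\frac{d^r}{d\vp_j^r}\Big(\Pi_j\Big|\frac{d\vp_1}{d\vp_j}\Big|\Big)\Big|\lesssim s^{-r}\sum_{i\le j}(C\varrho)^{j-i}\,\Pi_{i-1}\Big|\frac{d\vp_1}{d\vp_j}\Big| .
\]
After integration over all arcs and circles, the right side is $O(s^{-r})$, provided the masses of $\Pi_0=G_1,\dots,\Pi_{j-1}$ are bounded.

By \eqref{pert}, we may replace $z_j^+$ by $\Psi_j(z_j)$ in $ue^{i\xi\Omega}$. On the support of $w_j$, the phase then has first derivative $\gtrsim|\xi|s$ in modulus, and higher derivatives $O(|\xi|)$. Each integration by parts gains at least $T^{-1/5}$, and $5k$ of them prove (a).

For (b), expand $U$ in Fourier series in its last variable and use \eqref{shear}. The harmonics $0<|l|\le T$ are covered by (a) with $\xi=lT$. The higher ones are negligible by smoothness. Finally, (b) with $U=w_{j+1}$ gives $\int\Pi_{j+1}\le\int\Pi_j+{}$negligible. This closes the induction on the masses.
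\end{proof}

\begin{lemma}\label{markov}
For $\psi\in\cT$, the difference $\mathcal D_j(\psi)=\int\Pi_j\,\psi(z_j^+)-\int h_j\psi\,dz$ is negligible.
\end{lemma}

\begin{proof}
Define
\[
(L_j\psi)(\vp',I)=\sigma(I)\Big\langle w_j^\circ\Big(1+\frac{q_j}{h_{j-1}(\vp',I)}\Big)\,\psi\circ\Psi_j\Big\rangle ,
\]
where the mean is over the incoming angle at fixed $I$. By Lemma \ref{osc}(b), $\int\Pi_j\psi(z_j^+)=\int\Pi_{j-1}(L_j\psi)(z_{j-1}^+)$ up to a negligible term. On the other hand,
\[
\int h_{j-1}L_j\psi\,dz=\int\sigma w_j^\circ\big(\av{h_{j-1}}+q_j\big)\,\psi\circ\Psi_j\,dz .
\]
By Proposition \ref{formal}(ii) and Lemma \ref{cut}(b), this is $\int h_j\psi\,dz$ up to a negligible term. Thus $\mathcal D_j(\psi)=\mathcal D_{j-1}(L_j\psi)+{}$negligible. For $j=1$ the angle is exactly uniform, and $\mathcal D_0=0$.

It remains to bound the iterates of the $L_j$. For a fixed $r$, let $\mathsf a(\psi)$ be the sum of $T^{-l/2}\sup|\pa_I^l\psi|$ over $l\le r$. Let $\mathsf b(\psi)$ be the sum of $T^{-l/2}\sup|\pa_\vp^i\pa_I^l\psi|$ over $i\ge1$, $i+l\le r$.

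In $\pa_I^lL_j\psi$, the term containing $\pa_I^l\psi$ is at most
\[
\sup|\pa_I^l\psi|\ \av{w_j(\pa_II^+)^l}\le(1+C\alpha^4)\sup|\pa_I^l\psi| .
\]
Indeed, $q_j$ and $Q_j$ are $O(\alpha^2)$ with mean zero, and $w_j^\circ-1$ is $O(\alpha^5)$ in $L^1(d\vp)$ by \eqref{sub}. In every other term, at least one factor $T^{1/2}$ is replaced by $O(1/s)$, and $s^{-1}T^{-1/2}\ll\alpha^4$. Moreover, $L_j\psi$ depends on $\vp'$ only through the term containing $q_j=O(\alpha^2)$. Hence
\[
\mathsf a(L_j\psi)\le(1+C\alpha^4)\,\mathsf a(\psi)+\alpha^4\mathsf b(\psi),\qquad \mathsf b(L_j\psi)\le C\alpha^2(\mathsf a+\mathsf b)(\psi).
\]
So the norm $\mathsf a+\alpha^2\mathsf b$ grows by a factor at most $1+C\alpha^4$ at each step, and stays bounded for $N$ steps. Summing the errors proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{glue}}

All equalities in Steps 1 to 3 hold up to negligible terms. Consider a time $jT+t$ with $-T^{1/2}\le t\le T-T^{1/2}$, and put $Y=C_j(t,z_j)$. By \eqref{pert}, $M_{\tilde f}=\int\Pi_NY$. By Proposition \ref{formal}(ii), it suffices for \eqref{res} to prove
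\begin{equation}\label{goal}
\int\Pi_NY=M[G_j+q_j,A_j](t).
\end{equation}

\step{Step 1. The later weights.}
By Lemma \ref{markov}, $\int\Pi_i(1-\sigma(I_i^+))=0$. So Lemma \ref{osc}(b) gives $\int\Pi_{i+1}Y=\int\Pi_iY$ for $i>j$. We may thus replace $\Pi_N$ by $\Pi_{j+1}$, with the convention $w_{N+1}=1$.

\step{Step 2. Near a pulse.}
Let $|t|\le T^{1/2}$. Then $Y$ has derivatives $O(T^{r/2})$, as a function of $z_j$ or of $\Psi_j(z_j)$. We first remove $w_{j+1}$ as in Step 1. We then average over $\vp_j$ by Lemma \ref{osc}(b), and apply Lemma \ref{markov} at step $j-1$. This gives
\[
\int\Pi_NY=\int w_j^\circ\,(G_j+q_j)\,C_j(t,\cdot)\,dz .
\]
For $t\le1/\alpha$, Lemma \ref{cut}(a) removes $w_j^\circ$. For $t\ge1/\alpha$, we have $C_j=\psi\circ\Psi_j+O(\alpha^\infty)$ with $\psi=\sum c_ne^{in(\vp+t\Omega)}\in\cT$, and Lemma \ref{cut}(b) removes it. This proves \eqref{goal}.

\step{Step 3. Between two pulses.}
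Let $T^{1/2}\le t\le T-T^{1/2}$. The right side of \eqref{goal} is $\int h_jc_0\,dz$. On the left side, we expand
\[
Y=\sum_{|n|\le1/\alpha}c_ne^{in(\vp_j^++t\Omega)},\qquad
w_{j+1}=\sum_{|l|\le T^{1/4}}\hat w_l(z_j^+)\,e^{il(\vp_j^++T\Omega)} .
\]
By Lemma \ref{osc}(a), only the pairs with $|nt+lT|<T^{1/2}$ contribute. These satisfy either $n=l=0$ or $0<|l|<|n|$.

The pair $n=l=0$ gives $\int h_jc_0\,dz$, by Lemma \ref{markov}. For the others, Lemma \ref{cut}(a) gives $\hat w_l=(q_{j+1})_l/h_j$. By Lemma \ref{markov}, their contribution is
\[
\int c_n(I)\,(q_{j+1})_l(I)\,e^{i(n+l)\vp}\,e^{i(nt+lT)\Omega}\,dz=0,
\]
since $n+l\ne0$. This proves \eqref{goal}. The same argument applies for $j=N$ with any smooth test function in place of $\cos\theta$, and gives the statement about the end of $\cI$.

\step{Step 4. The initial datum.}
By Lemma \ref{markov}, $\int\Pi_N=\int G_1\,dz+o(1)$. Let $\mathcal N$ be the set of initial points in $\TT\times\Sigma_b$ for which some weight differs from $1$. Since $\Pi_N\ge0$, we have
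\[
\|\Pi_N-G^b\|_{L^1}\le2\int_{\mathcal N}G^b\,dz+\delta+o(1).
\]
Choose two small intervals on either side of the convex hull of $\Sigma_b$, close to it and disjoint from $\Sigma_b\cup\Sigma_c$. The jumps of the action are $O(\alpha^2)$. So a point of $\mathcal N$ has a first index $j$ at which either $|\gamma_j|\le C\ell$ or $I_j$ lies in one of these intervals, and then $\Pi_{j-1}=G^b$.

Majorize the indicator functions of these two events by smooth functions. By Lemma \ref{osc}(b) and \eqref{sub}, the first has $\Pi_{j-1}$-mass $O(\alpha^5)$. By Lemma \ref{markov}, the second has negligible mass. Hence $\int_{\mathcal N}G^b\,dz\lesssim N\alpha^5\lesssim\alpha$, and Proposition \ref{formal}(iv) concludes the proof. \qed

\section{Cancelling the error: proof of Theorem \ref{main}}\label{s4}

The error \eqref{res} is far too large for a Gronwall argument on $\cI$. We cancel it with two fast beams. The first emits a field of high frequency $V$. This field makes the second beam, of velocity $V/2$, emit a prescribed signal of low frequency.

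We set $W=T^{C_*}$ and $V=T^{2n}$, where $n$ is a large absolute integer, and take $k=23n$, so that
\[
\eta=V^{-23/2}.
\]
Below, $C$ in $T^C$ denotes absolute constants independent of $n$, so that $T^C\ll V^{1/8}$.

\step{Step 1. The beams.}
For $V/4\le|v|\le2V$, we average $H_{\bar A}$ over the fast angle \cite{AKN}. The successive generating functions have the form $p^{-i}u_i(\theta,\bar A,\bar A',\dots)$, the first being $\bar A\sin\theta/p$. We obtain time-dependent symplectic coordinates $(\vartheta,p)$, compatible with $z\mapsto-z$, in which the Hamiltonian is $K(t,p)+O(p^{-20})$, with
\[
K=\frac{p^2}2+O(p^{-2}),\qquad \cos\theta=\cos\vartheta+O(p^{-2}).
\]
Both have expansions in $1/p$, with coefficients polynomial in the derivatives of $\bar A$.

Let $\beta_0\ge0$ be a smooth bump of integral $1$. For $p>0$, set
\[
2\pi g_0=V^{-5}(1+\cos\vartheta)\,V\beta_0\big(V(p-V)\big)+V^{-4}\zeta_0\Big(\frac{p-V/2}W\Big)+\mathrm{Re}\big(b(p)e^{2i\vartheta}\big),
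\]
and extend $g_0$ evenly. The function $b$, chosen in Step 4, will satisfy $|b|\le V^{-4}$ and be supported in $|p-V/2|\le W$. Then $g_0\ge0$ has mass $O(WV^{-4})$, and its norm in $X$ tends to $0$ with $\alpha$.

Let $\cR[\bar A](t)$ be the integral of $g_0$ against the $\vartheta$-mean of $\cos\theta$, expanded to order $p^{-20}$. This does not depend on $b$, it is $O(WV^{-6})$, and it has the form allowed in Section \ref{s2}. We apply Proposition \ref{formal} with this $\cR$. There is no circularity, since $d_0$, and hence $T$, does not depend on $\cR$.

\step{Step 2. The fixed point set.}
Take smooth cut-offs $\zeta,\zeta_1$ with bounded derivatives. We require $\zeta=1$ on the set $\cI'$ of points of $\cI$ at distance at least $4$ from its ends. We require $\zeta_1=1$ near the support of $\zeta$, and $\zeta_1=0$ outside $\cI$ and within distance $1$ of its ends. Let
\[
\|E\|_*=\sup\Big\{\Big|\int E\psi\,dt\Big|:\ \|\psi\|_{W^{8,1}(\RR)}\le1\Big\}.
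\]
Let $\mathcal K$ be the set of continuous functions $E$, supported in the support of $\zeta_1$, with
\begin{equation}\label{K}
\|E-V^{-5}\zeta_1\cos Vt\|_\infty\le V^{-21/4},\qquad \|E\|_*\le\eta .
\end{equation}
It is closed and convex, and contains $V^{-5}\zeta_1\cos Vt$. For $E\in\mathcal K$, we shall construct densities $f$ and $g$ transported by $H_{\bar A+E}$, and set
\begin{equation}\label{map}
\Phi(E)=r+\zeta_1(M_g-\cR[\bar A]),\qquad r=\zeta\,(M_f+\cR[\bar A]-\bar A).
\end{equation}
If $\Phi(E)=E$, then $M_{f+g}=\bar A+E$ on $\cI'$, so $f+g$ solves \eqref{hmf} there.

\step{Step 3. The trapped particles.}
Let $E_0$ be the convolution of $E$ with a smooth kernel supported in $(-\frac12,\frac12)$, of integral $1$, whose moments of order $1$ to $7$ vanish. The successive primitives $E_1,\dots,E_8$ of $E-E_0$ are supported in $\cI$. By \eqref{K}, $|E_0|+|E_8|\lesssim\eta$. The Landau--Kolmogorov inequality then gives
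\[
|E_i|\lesssim V^{-5-13i/16}\quad(1\le i\le8).
\]
In particular, $E_1^2\lesssim V^{-93/8}\ll\eta$.

The symplectic change $v\mapsto v+E_1\sin\theta$ turns $H_{\bar A+E}$ into
\[
\tfrac12(v-E_1\sin\theta)^2-(\bar A+E_0)\cos\theta=H_{\bar A}-E_1v\sin\theta+O(\eta).
\]
A term $E_iu(t,z)$, with $1\le i\le7$ and $u$ smooth, is removed by the time-one map of $\pm E_{i+1}u$. This leaves a term of the same form with index $i+1$, and quadratic errors $O(\eta)$. After seven such changes, the Hamiltonian is $H_{\bar A}+H_1$ on the trapped region, with $H_1$ as in Section \ref{s3}. The total change of variables is $O(V^{-5})$-close to the identity, and equals it at the ends of $\cI$. It turns $\cos\theta$ into
\[
\cos\theta+\sum_{i=2}^8E_i(t)u_i(t,z)+O(\eta),
\]
where the $u_i$ have bounded derivatives.

Let $f$ be the density $\tilde f$ of Proposition \ref{glue}, written in the original variables. For smooth $u$, we have
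\[
\frac d{dt}\int\tilde fu\,dz=\int\tilde f\,(\pa_tu+\{u,H_{\bar A}\})\,dz+O(\eta).
\]
We may therefore integrate the term containing $E_i$ by parts $8-i\le6$ times, until $E_8$ appears. With \eqref{res}, this gives
\begin{equation}\label{r}
\|r\|_\infty\lesssim V^{-6},\qquad \Big|\int r\psi\,dt\Big|\lesssim W\eta\,\|\psi\|_{W^{6,1}} .
\end{equation}
Define $r_W$ by $\hat r_W=\zeta_0(2\omega/W)\,\hat r$. By \eqref{r},
\begin{equation}\label{rW}
\|r-r_W\|_*\lesssim\eta/W,\qquad |\hat r_W|+|r_W|+|r_W'|\le T^C\eta .
\end{equation}

\step{Step 4. The signal of the beams.}
Set
\[
b(p)=-\frac4\pi V^5p^2\,\hat r_W(2p-V).
\]
Then $|b|\le T^CV^{-9/2}\le V^{-4}$. Let $g$ be transported by $H_{\bar A+E}$, and equal to $g_0(\vartheta-pt,p)$ at the beginning of $\cI$. Along its trajectories, $\dot p=O(V^{-5})$ and $\dot\vartheta=p+O(V^{-3})$. So $p$ varies by $O(T^CV^{-5})$, and $\vartheta-pt$ by $O(T^CV^{-3})$. Hence $M_g=V^{-5}\cos Vt+O(T^CV^{-6})$. Together with \eqref{r}, this shows that $\Phi(E)$ satisfies the first condition in \eqref{K}.

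For the second condition, let $\|\psi\|_{W^{8,1}}\le1$ and $\psi_1=\zeta_1\psi$. Split $\cos\theta=\bar c+\tilde c$ into its $\vartheta$-mean and its oscillating part. Since $\pa_p\bar c=O(V^{-3})$, we have $\int g\bar c\,dz=\cR[\bar A]+O(T^CV^{-12})$.

Inverting $\pa_pK\,\pa_\vartheta$ eight times, we find $\Theta=\sum_{i=0}^7\psi_1^{(i)}\Theta_i(t,\vartheta,p)$ such that
\[
(\pa_t+\pa_pK\,\pa_\vartheta)\Theta=\psi_1\tilde c+O\Big(V^{-8}\sum_{i\le8}|\psi_1^{(i)}|\Big).
\]
Here $\Theta_0=p^{-1}\sin\vartheta+O(p^{-2})$ and $\Theta_i=O(p^{-i-1})$, and each derivative in $p$ gains a factor $1/p$. The integral of $\frac d{dt}\int g\Theta\,dz$ over $\cI$ vanishes. Therefore
\[
\iint g\,\psi_1\tilde c\,dz\,dt=\iint Eg\,\{\Theta,\cos\theta\}\,dz\,dt+O(T^CV^{-12}).
\]
Moreover, $\{\Theta,\cos\theta\}=-\psi_1p^{-2}\sin^2\vartheta+O(V^{-3}\sum_{i\le7}|\psi_1^{(i)}|)$. Replacing $g$ by $g_0(\vartheta-pt,p)$, we arrive at
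\[
\int\psi_1(M_g-\cR[\bar A])\,dt=\int\psi_1E\,(\Xi-\Xi_0)\,dt+O(T^CV^{-12}).
\]
Here $\Xi_0=O(WV^{-6})$ is a constant, and
\[
\Xi(t)=\frac12\,\mathrm{Re}\int\frac{b(p)}{p^2}e^{-2ipt}dp=-2V^5\,r_W(t)\cos Vt .
\]
By \eqref{K} and \eqref{rW},
\[
E\,\Xi=-\zeta_1r_W(1+\cos2Vt)+O(T^CV^{-1/4}\eta).
\]
One integration by parts bounds the contribution of $r_W\cos2Vt$ by $T^C\eta/V$. That of $\Xi_0$ is $O(\Xi_0\eta)$. Since $r=\zeta_1^2r$ and $V^{-12}=V^{-1/2}\eta$, we conclude that
\[
\|\Phi(E)\|_*\le\|\zeta_1^2(r-r_W)\|_*+T^CV^{-1/4}\eta\le\eta .
\]

\step{Step 5. End of the proof.}
We have shown that $\Phi$ maps $\mathcal K$ into itself. It is continuous for the uniform norm. For fixed $\alpha$, its range is uniformly Lipschitz, because masses and velocities are bounded. Schauder's theorem gives a fixed point. Then $f+g$ is a nonnegative, even, compactly supported solution of \eqref{hmf} on $\cI'$. It is smooth in $z$, and hence also in $t$.

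At the beginning of $\cI'$, its distance to $f_0$ in $X$ is at most $C\delta+o(1)$ as $\alpha\to0$, with $C$ depending only on $m_0$. At the end of $\cI'$, it converges in distributions, as $\alpha\to0$, to a function within $\delta$ of $f_*$ in $L^1$. Put
\[
\delta_0=\tfrac12\min_{\theta_0}\|f_*-f_0(\cdot+\theta_0,\cdot)\|_{L^1}>0,
\]
which does not depend on $\delta$. The $L^1$ norm is lower semicontinuous for convergence in distributions, and the translates of $f_0$ form a compact set. So for $\delta<\delta_0$ and $\alpha$ small, the final distance to the translates of $f_0$ is at least $\delta_0$. We extend the solution by the global flow of \eqref{hmf}, shift the origin of time, and rename $\delta$. Theorem \ref{main} is proved. \qed

\appendix
\section{Appendix. Existence of spectrally stable non-monotone states}

\begin{lemma}\label{app}
For each $m_0>0$, there is a smooth $F$ satisfying the assumptions of Theorem \ref{main}, with $\kappa_0<1$, for which the linearized equation has no growing mode, even or not.
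\end{lemma}

\begin{proof}
Put $\varpi=2\pi/P$. For $u=\cos\theta$ or $u=\sin\theta$, let $u_n(e)$ be the Fourier coefficients of $u$ in the usual angle. A growing mode exists if and only if one of the two functions
\[
\chi_u(\omega)=-2\sum_{n\ge1}\int F'P\,|u_n|^2\,\frac{n^2\varpi^2}{n^2\varpi^2-\omega^2}\,de=:\int\frac{d\nu_u(x)}{x-\omega^2}
\]
takes the value $1$ in $\mathrm{Im}\,\omega>0$. Moreover, $\chi_{\cos}(0)=\kappa_0$ and $\chi_{\sin}(0)=1$; see \cite[Section 1.3]{BGHP}. For smooth trapped profiles, $\nu_u$ has a Lipschitz, exponentially decaying density. So $\chi_u$ is continuous up to the real axis and tends to $0$ at infinity.

Start from a smooth $F$ which vanishes beyond $e_*$, with $F'<0$ on $[-m_0,e_*)$ except for one zero $e_1>-m_0$. Throughout, we multiply $F$ by the constant which makes \eqref{steady} hold. The variance of $\cos\theta$ on an orbit is $O((e+m_0)^2)$, so $\kappa_0=O(e_*+m_0)$. Take $e_*$ so close to $-m_0$ that $\kappa_0<1$ and $e_*\le0.9\,m_0$.

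We can arrange that $\chi_u(n\varpi(e_1))\ne1$ whenever $u_n\ne0$. Only finitely many $n$ matter. Before normalization, each condition says that a linear functional of $F'$ does not vanish. The kernel of this functional has a pole at $e_1$, so it is not zero. A small generic change of $F'$, supported away from $e_1$ and $e_*$, therefore suffices.

Now add to $F'$ a small multiple of a fixed nonnegative bump at $e_1$, so that $F'(e_1)>0$. The functions $\chi_u$ change uniformly little. Thus $\chi_u\neq1$ for large $|\omega|$, and in fixed neighborhoods of the above points $\pm n\varpi(e_1)$. The negative part of $\nu_u$ is arbitrarily small, and concentrates at the squares of these points. So, for all remaining $\omega$,
\[
\int\frac{d\nu_u(x)}{|x-\omega^2|^2}>0 .
\]
Taking the imaginary part of $\chi_u(\omega)=1$ then forces $\omega^2$ to be real, hence negative. The same inequality shows that $\chi_u$ increases strictly with $\omega^2\le0$ in the remaining range. Hence $\chi_u(\omega)<\chi_u(0)\le1$ there, and there is no growing mode.
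\end{proof}

\begin{thebibliography}{99}
\bibitem{AKN} V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, Mathematical aspects of classical and celestial mechanics, 3rd ed., Springer, 2006.
\bibitem{BGHP} D. Bian, E. Grenier, W. Huang, B. Pausader, Stability and instability of small inhomogeneous steady states of the Vlasov--HMF model, arXiv:2612.06658.
\bibitem{BDZ} A. Blumenthal, J. De Simoi, K. Zhang, Diffusion limit for a slow-fast standard map, arXiv:1806.06398.
\bibitem{DL} J. De Simoi, C. Liverani, The martingale approach after Varadhan and Dolgopyat, arXiv:1402.0090.
\bibitem{DP} W. E. Drummond, D. Pines, Non-linear stability of plasma oscillations, Nucl. Fusion Suppl. {\bf 3} (1962), 1049--1057.
\bibitem{FHR} E. Faou, R. Horsin, F. Rousset, On linear damping around inhomogeneous stationary states of the Vlasov-HMF model, arXiv:2105.02484.
\bibitem{FRS} E. Faou, F. Rousset, T. Seetohul, Large time nonlinear dynamics close to inhomogeneous stationary states of the Vlasov-HMF model, arXiv:2609.16998.
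\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. {\bf 53} (2000), 1067--1091.
\bibitem{GS} Y. Guo, W. Strauss, Nonlinear instability of double-humped equilibria, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 12} (1995), 339--352.
\bibitem{HN} D. Han-Kwan, T. Nguyen, Instabilities in the mean field limit, J. Stat. Phys. {\bf 162} (2016), 1639--1653.
\bibitem{LLM1} M. Lemou, A. M. Luz, F. M\'ehats, Nonlinear stability criteria for the HMF model, Arch. Ration. Mech. Anal. {\bf 224} (2017), 353--380.
\bibitem{LLM2} M. Lemou, A. M. Luz, F. M\'ehats, Nonlinear instability of inhomogeneous steady states solutions to the HMF model, J. Stat. Phys. {\bf 178} (2020), 645--665.
\bibitem{Lin} Z. Lin, Instability of periodic BGK waves, Math. Res. Lett. {\bf 8} (2001), 521--534.
\bibitem{MP} P. J. Morrison, D. Pfirsch, Free-energy expressions for Vlasov equilibria, Phys. Rev. A {\bf 40} (1989), 3898--3910.
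\bibitem{MV} C. Mouhot, C. Villani, On Landau damping, Acta Math. {\bf 207} (2011), 29--201.
\bibitem{Og} S. Ogawa, Spectral and formal stability criteria of spatially inhomogeneous stationary solutions to the Vlasov equation for the Hamiltonian mean-field model, Phys. Rev. E {\bf 87} (2013), 062107.
\bibitem{OR} O. A. Oleinik, E. V. Radkevich, Second order equations with nonnegative characteristic form, Plenum Press, 1973.
\end{thebibliography}
\end{document}
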